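\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
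\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Sharp scales for the coarse Ricci curvature of weighted manifolds and random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal remainder in the expansion that recovers the generalized Ricci tensor from Wasserstein 1-distances between small weighted balls. We apply the method to random geometric graphs with connectivity radius $\delta$, sampled with non-uniform intensity of order $n$ from an $N$-dimensional manifold. The rescaled coarse curvature of an edge of length $\delta$ converges to the generalized Ricci curvature if and only if $n\delta^{\max\{N+4,\,2N-1\}}\to\infty$. For uniform intensity and any constant supercritical average degree, we show that the coarse curvature on mesoscopic scales converges to $\mu^{-2}\Ric$, where $\mu>1$ is a percolation time constant.
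\end{abstract}

\tableofcontents

\section{Introduction and results}

Ricci curvature describes how a bundle of initially parallel geodesics focuses. Ollivier \cite{Oll} turned this into a definition which needs only a metric and a probability measure attached to each point. The coarse curvature is positive when two of these measures are closer, in the Wasserstein distance $W_1$, than the points to which they are attached. The definition applies to manifolds and to graphs, and one may ask at which scales the curvature of a graph sampled from a manifold reflects that of the manifold.

We first recall the smooth objects. Let $M$ be a complete connected Riemannian manifold of dimension $N\ge2$, with distance $d$ and open balls $B_r(x)$, and let $V:M\to\R$ be smooth. The generalized Ricci tensor $\Ric_V:=\Ric+2\Hess\,V$ of Bakry and \'Emery \cite{BE} is tied to the operator $\Delta_V:=\Delta-2\langle\nabla V,\nabla\,\cdot\,\rangle$ by the Bochner formula
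\begin{equation}\label{bochner}
\tfrac12\Delta_V|\nabla f|^2=|\Hess f|^2+\langle\nabla\Delta_Vf,\nabla f\rangle+\Ric_V(\nabla f,\nabla f).
\end{equation}
Denote by $\nu^r_x$ the restriction of $e^{-V}\vol$ to $B_r(x)$, normalized to have mass one. Extending Ollivier's computation for $V=0$, Arnaudon, Li and Petko \cite{ALP} proved that for a unit vector $v\in T_xM$ and $y=\exp_x(\delta v)$,
\begin{equation}\label{old}
W_1(\nu_x^r,\nu_y^r)=\delta\Big(1-\frac{r^2}{2(N+2)}\Ric_V(v,v)\Big)+O(\delta r^3+\delta^2r^2).
\end{equation}
A Lorentzian analogue, with a remainder of the same order, was given by Braun and Li \cite{BL}.

The passage to graphs is due to van der Hoorn, Lippner, Trugenberger and Krioukov \cite{HLTK} for $V=0$, and to \cite{ALP} for general $V$. One samples a Poisson process of intensity $ne^{-V}\vol$, joins points at distance at most $\eps$, and compares graph balls of radius $\delta\ge\eps$ around two points at distance $\delta$. For $\eps=n^{-\alpha}$ and $\delta=n^{-\beta}$, these works prove convergence of the rescaled curvature when, up to logarithms,
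\begin{equation}\label{oldrange}
N\alpha+2N\beta<1 .
\end{equation}
In the classical setting $\eps=\delta$, where the measures live on the neighbourhoods of two adjacent vertices, this asks for $n\delta^{3N}\to\infty$. Garc\'ia Trillos and Weber \cite{GW} obtained, for a modified graph metric and uniformly over pairs of points, an error of order $\delta+n^{-1/N}\delta^{-3}$ up to logarithms. This leads to the same condition. Hickok and Blumberg \cite{HB} treated edges of all lengths under a stronger one. The condition reflects the cost $n^{-1/N}$ of matching the sample to the volume measure, which these proofs compare with the signal $\delta^3$.

Two further questions were raised in \cite[Section 3]{HLTK}. The first is whether convergence persists at constant average degree, as the simulations in \cite{HCLTK} suggest. The second is whether the edge weights can be replaced by the hop count when $N>2$.

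\subsection*{Main results}

Throughout, $x\in M$, $v\in T_xM$ is a unit vector, and
$$
\gamma(t):=\exp_x(tv),\qquad y:=\gamma(\delta),\qquad \cR_\delta:=\Ric_V\big(\dot\gamma(\delta/2),\dot\gamma(\delta/2)\big).
$$
Thus $\cR_\delta$ is the curvature at the midpoint, and $\cR_\delta=\cR_0+O(\delta)$ with $\cR_0=\Ric_V(v,v)$. Our main results are Theorems \ref{thm:expansion}, \ref{thm:threshold} and \ref{thm:sparse}. The first gains one order in each error term of \eqref{old}.

\begin{theorem}\label{thm:expansion}
For all sufficiently small $\delta,r>0$, uniformly in $v$ and in $x$ in a compact set,
$$
W_1(\nu_x^r,\nu_y^r)=\delta\Big(1-\frac{r^2}{2(N+2)}\cR_\delta\Big)+O(\delta r^4+\delta^3r^2).
$$
The remainder is optimal: there is a smooth potential on $\R^N$ for which it is of exact order $\delta r^4+\delta^3r^2$ as $(\delta,r)\to0$.
\end{theorem}

Theorem \ref{thm:threshold} concerns the rescaled graph curvature $\hR$, defined in Section \ref{sec:graphs}, for arbitrary $V$. It gives the bound
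$$
\E|\hR-\cR_\delta|\le C\Big(\delta^2+(n\delta^{N+4})^{-1/2}+(n\eps^N\delta^{N-1})^{-2/(N-1)}\Big),
$$
which replaces \eqref{oldrange} by the strictly larger range
$$
N\alpha+(N-1)\beta<1,\qquad (N+4)\beta<1 .
$$
It also settles the classical setting. If $\eps=\delta\to0$ and $n\delta^N\ge1$, then
$$
\hR\to\Ric_V(v,v)\quad\text{if and only if}\quad n\delta^{\max\{N+4,\,2N-1\}}\to\infty .
$$
Below dimension five the obstruction is a Gaussian fluctuation, and above dimension five it is a bias.

Theorem \ref{thm:sparse} answers the two questions from \cite{HLTK}, for $V=0$ and $\delta\ge\eps^b$ with $b<1/5$. At any constant supercritical degree, and conditionally on $x$ and $y$ being connected, $\hR$ converges to $\mu^{-2}\Ric(v,v)$ with $\mu>1$. So there is a limit, but it differs from the Ricci curvature unless the latter vanishes. When the degree is at least of order $\log^2(1/\eps)$, the limit is $\Ric(v,v)$. Both statements hold in every dimension, with either distance weights or the hop count.

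\begin{remark}
For $\eps\ll\delta$ we do not obtain the exact range of convergence, and we do not claim that $1/5$ is optimal. We expect the answer there to involve the fluctuation exponent of first-passage percolation. Constant degree with non-constant $V$ also remains open, since our method would need second-order regularity of the time constant as a function of the intensity.
\end{remark}

\begin{remark}
The lower bounds for $W_1$ use the signed distance to a hypersurface, as in \cite{Oll,ALP}. The flow of Moser \cite{Mos} was used to construct couplings for coarse curvature in \cite{BL}. The observation behind Theorems \ref{thm:expansion} and \ref{thm:threshold} is that the duality gap for the signed distance is quadratic in the $N-1$ transverse coordinates. For related gains in empirical transport between different measures, see \cite{MN,HSM,KW}. For second-order accuracy of shortest paths, see \cite{AC,DMPP}.

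Section \ref{sec:sparse} uses established tools of first-passage percolation: a penalized distance as in \cite{GM}, concentration \cite{Tal}, and a doubling argument as in \cite{Ale,HN}. The time constant of continuum percolation was constructed in \cite{YCG} and shown to be Lipschitz in the intensity in \cite{DG}. The geometry of the giant component on manifolds is studied in \cite{DGM}. We need graph distances with relative error $o(\delta^2)$ at scale $\delta$, and we derive this estimate directly.
\end{remark}

Sections \ref{sec:distance} and \ref{sec:wasserstein} contain the distance estimates and the transport estimates which give Theorem \ref{thm:expansion}. Sections \ref{sec:graphs} and \ref{sec:sparse} contain the applications to graphs. Two computations are deferred to the appendix.

\section{Manifold distance estimates}\label{sec:distance}

The letters $c,C$ denote positive constants which may change from line to line. They depend only on $M$, $V$ and a compact set containing the points considered, and in Theorem \ref{thm:sparse}(a) also on $\lambda$.

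\begin{notation}
Let $p\in M$ and let $e\in T_pM$ be a unit vector. Near $p$, the set $\exp_p(e^\perp)$ is a hypersurface, with a unit normal field $\mathbf n$ extending $e$. The \emph{Fermi coordinates} $(f,u)\in\R\times e^\perp$ of a point $z$ are defined by $z=\exp_{\exp_pu}(f\mathbf n)$. They exist on a ball of uniform radius and have uniformly bounded derivatives.

By the Gauss lemma the metric has the form $df^2+g_{f,u}(du,du)$, with $g_{0,0}$ Euclidean. In particular $|\nabla f|=1$ and $\Hess f(\nabla f,\cdot)=0$. The hypersurface is a union of geodesics through $p$, so its second fundamental form vanishes at $p$. Therefore
\begin{equation}\label{hess0}
\Hess_pf=0 .
\end{equation}
Unless stated otherwise, we take $p=\gamma(\delta/2)$ and $e=\dot\gamma(\delta/2)$. Then $\gamma(t)$ has coordinates $(t-\delta/2,0)$ and $\nabla f=\dot\gamma$ along $\gamma$.
\end{notation}

\subsection{Projection distance estimate}

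Define the gap $D(z,z'):=d(z,z')-(f(z')-f(z))$. For probability measures $\sigma,\sigma'$ supported near $p$,
\begin{equation}\label{gap}
W_1(\sigma,\sigma')=\int f\,d(\sigma'-\sigma)+\inf_\pi\int D\,d\pi ,
\end{equation}
where $\pi$ runs over the couplings of $\sigma$ and $\sigma'$.

\begin{lemma}\label{lem:gap}
Let $z\neq z'$ lie in a small ball of uniform radius around $p$, and let $\Delta f$, $\Delta u$ be the increments of the coordinates from $z$ to $z'$. Then
$$
(\Delta f)^2+\tfrac14|\Delta u|^2\le d(z,z')^2\le(\Delta f)^2+4|\Delta u|^2 .
$$
Consequently
$$
D(z,z')\ge\frac{|\Delta u|^2}{8\,d(z,z')},\qquad\text{and}\qquad D(z,z')\le\frac{2|\Delta u|^2}{\Delta f}\quad\text{if }\Delta f>0 .
$$
\end{lemma}

\begin{proof}
On a small convex coordinate domain we have $\frac14|du|^2\le g_{f,u}\le4|du|^2$. If the ball is small enough, this domain contains both the minimizing geodesic and the coordinate segment from $z$ to $z'$. Their lengths give the first claim. The second follows from $d-|\Delta f|\ge(d^2-(\Delta f)^2)/2d$ and $\sqrt{a^2+4b^2}\le a+2b^2/a$.
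\end{proof}

\subsection{Parallel transport estimate}

Let $(e_i(t))_{i\le N}$ be a parallel orthonormal frame along $\gamma$. For small $a\in\R^N$, let $H(t,a)$ be the Fermi coordinates of $\exp_{\gamma(t)}\big(\sum_ia_ie_i(t)\big)$.

\begin{lemma}\label{lem:frame}
For $t\in[0,\delta]$ we have $\partial_tH(t,a)=(1,0)+O\big(|a|(|a|+\delta)\big)$.
\end{lemma}

\begin{proof}
We have $\partial_tH(t,0)=(1,0)$, and $\partial_{a_i}H(t,0)$ is the vector of coordinates of $e_i(t)$. The coordinate field $\partial_f$ equals $\nabla f$. By \eqref{hess0}, every coordinate field $X$ thus satisfies $\nabla_{\partial_f}X=\nabla_X\nabla f=0$ at $p$. Since $e_i$ is parallel, it follows that $\partial_t\partial_{a_i}H(\delta/2,0)=0$. Hence $\partial_a\partial_tH(t,a)=O(|a|+\delta)$, and we integrate in $a$.
\end{proof}

\section{Wasserstein distance approximations}\label{sec:wasserstein}

We estimate the two terms in \eqref{gap} in turn. Let $\B$ be the unit ball of $\R^N$.

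\subsection{Averages over balls}

\begin{lemma}\label{lem:mean}
For small $\delta$ and $r$,
$$
\int f\,d(\nu_y^r-\nu_x^r)=\delta\Big(1-\frac{r^2}{2(N+2)}\cR_\delta\Big)+O(\delta r^4+\delta^3r^2).
$$
\end{lemma}

\begin{proof}
Let $\Theta_z(w)=1+O(|w|^2)$ be the Jacobian of $\exp_z$. Then
$$
\mathsf M_r(z):=\int f\,d\nu_z^r=\frac{\int_\B(fe^{-V})(\exp_zrw)\,\Theta_z(rw)\,dw}{\int_\B e^{-V(\exp_zrw)}\,\Theta_z(rw)\,dw}.
$$
The right side is smooth in $(z,r)$ across $r=0$, and the substitution $w\mapsto-w$ shows that it is even in $r$. The average of $w_iw_j$ over $\B$ is $1/(N+2)$ if $i=j$, and zero otherwise. Taylor's formula therefore gives
$$
\mathsf M_r=f+\frac{r^2}{N+2}\Big(\frac12\Delta f-\langle\nabla V,\nabla f\rangle\Big)+r^4Q_r=f+\frac{r^2}{2(N+2)}\Delta_Vf+r^4Q_r ,
$$
with $Q_r$ bounded in $C^1$. We differentiate along $\gamma$ and use \eqref{bochner} with $|\nabla f|=1$:
$$
\frac d{dt}\mathsf M_r(\gamma(t))=1-\frac{r^2}{2(N+2)}\Big(\Ric_V(\dot\gamma,\dot\gamma)+|\Hess f|^2\Big)+O(r^4).
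$$
Now integrate over $[0,\delta]$. By \eqref{hess0} we have $|\Hess f|^2=O(\delta^2)$ on this segment, and the midpoint rule gives $\int_0^\delta\Ric_V(\dot\gamma,\dot\gamma)\,dt=\delta\cR_\delta+O(\delta^3)$.
\end{proof}

\subsection{An exact transport map}

\begin{lemma}\label{lem:coupling}
For small $\delta$ and $r$ there is a coupling $(Z,Z')$ of $\nu_x^r$ and $\nu_y^r$ such that, almost surely,
$$
f(Z')-f(Z)\ge\tfrac34\delta,\qquad|u(Z')-u(Z)|\le C\delta r(r+\delta).
$$
\end{lemma}

\begin{proof}
In Fermi coordinates, $\nu^r_{\gamma(t)}$ is the image under $w\mapsto H(t,rw)$ of a probability density $q_t$ on $\B$. This density is smooth in $(t,r,w)$ and equals $1/|\B|$ at $r=0$. Hence $\partial_tq_t$ has mean zero and is $O(r)$ in $C^1(\overline\B)$.

Solve $\Delta\phi_t=-\partial_tq_t$ in $\B$ with Neumann boundary condition, and set $\xi_t=\nabla\phi_t/q_t$. By the Schauder estimates, $\xi_t=O(r)$ in $C^1(\overline\B)$. The field $\xi_t$ is tangent to $\partial\B$, and $\partial_tq_t+\operatorname{div}(q_t\xi_t)=0$. So if $w_0$ has density $q_0$ and $\dot w_t=\xi_t(w_t)$, then $w_t$ has density $q_t$.

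Let $Z$ and $Z'$ be the points with coordinates $H(0,rw_0)$ and $H(\delta,rw_\delta)$. By Lemma \ref{lem:frame},
$$
\frac d{dt}H(t,rw_t)=\partial_tH+r\,\partial_aH\,\xi_t(w_t)=(1,0)+O\big(r(r+\delta)\big),
$$
and integration over $[0,\delta]$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By Lemma \ref{lem:gap}, $D\ge0$ everywhere and $D(Z,Z')\le C\delta r^2(r+\delta)^2$ for the coupling of Lemma \ref{lem:coupling}. The expansion follows from \eqref{gap} and Lemma \ref{lem:mean}. The example showing optimality is in the appendix.
\end{proof}

\subsection{Stability under perturbation of the measures}

Take $r=\delta$ and write $\nu_x,\nu_y$ for $\nu_x^\delta,\nu_y^\delta$. Let $\cC(\sigma,\sigma')$ be the optimal transport cost for
$$
\chi(z,z'):=\delta^{-2}|u(z)-u(z')|^2+\mathbf 1\{|f(z)-f(z')|>\delta/4\}.
$$
This cost is quadratic in $u$ and ignores moderate displacements in $f$. It is bounded by $C$ on $B_{2\delta}(p)$.

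\begin{proposition}\label{prop:stability}
For probability measures $\sigma$ on $B_\delta(x)$ and $\sigma'$ on $B_\delta(y)$,
$$
W_1(\sigma,\sigma')\le\int f\,d(\sigma'-\sigma)+C\delta\big(\cC(\sigma,\nu_x)+\cC(\nu_y,\sigma')+\delta^4\big).
$$
\end{proposition}

\begin{proof}
By gluing, construct $(Y,Z,Z',Y')$ such that $(Y,Z)$ couples $\sigma$ with $\nu_x$, $(Z,Z')$ is as in Lemma \ref{lem:coupling}, and $(Z',Y')$ couples $\nu_y$ with $\sigma'$.

If the indicators in $\chi(Y,Z)$ and $\chi(Z',Y')$ both vanish, then $f(Y')-f(Y)\ge\delta/4$. Lemma \ref{lem:gap} then gives $D(Y,Y')\le8|u(Y')-u(Y)|^2/\delta$. Otherwise we use $D(Y,Y')\le6\delta$. Since $|u(Z')-u(Z)|\le C\delta^3$, in both cases
$$
D(Y,Y')\le C\delta\big(\chi(Y,Z)+\chi(Z',Y')+\delta^4\big).
$$
Take expectations, optimize the two outer couplings, and apply \eqref{gap}.
\end{proof}

\section{Application to random geometric graphs}\label{sec:graphs}

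From now on $M$ is compact, and we normalize $V(x)=0$. For the Mecke formula and other basic properties of Poisson processes we refer to \cite{LP}.

\begin{definition}
Let $\cP$ be a Poisson process on $M$ with intensity $ne^{-V}\vol$. The graph $G$ has vertex set $\cP\cup\{x,y\}$. As in \cite{HLTK}, two vertices $z,z'$ are joined when $d(z,z')\le\eps$, by an edge of weight $d(z,z')$. Let $d_G$ be the weighted shortest path distance and $W_1^G$ the corresponding Wasserstein distance. Let $\eta_x$ be the uniform probability measure on the vertices $z$ with $d_G(x,z)<\delta$, and define $\eta_y$ likewise. Set
$$
\kappa:=1-\frac{W_1^G(\eta_x,\eta_y)}{d_G(x,y)},\qquad\hR:=\frac{2(N+2)}{\delta^2}\,\kappa ,
$$
with $\kappa:=0$ if $x$ and $y$ are not connected.
\end{definition}

We have $d_G\ge d$. When the roots are connected, $|W_1^G(\eta_x,\eta_y)-d_G(x,y)|\le2\delta$. Hence $|\kappa|\le2$ always.

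\begin{theorem}\label{thm:threshold}
There are constants $A,C,\delta_0>0$ such that, whenever
\begin{equation}\label{standing}
0<\eps\le\delta\le\delta_0,\qquad n\eps^N\ge1+A\log(\delta/\eps),
\end{equation}
we have
\begin{equation}\label{rate}
\E|\hR-\cR_\delta|\le C\Big(\delta^2+(n\delta^{N+4})^{-1/2}+(n\eps^N\delta^{N-1})^{-2/(N-1)}\Big).
\end{equation}
Moreover, let $\eps=\eps_n$ and $\delta=\delta_n\to0$ satisfy \eqref{standing}.
\begin{enumerate}
\item[(i)] If $n\eps^N\delta^{N-1}\to\infty$, then $\hR\to\Ric_V(v,v)$ if and only if $n\delta^{N+4}\to\infty$.
\item[(ii)] If $\eps=\delta$, then $\hR\to\Ric_V(v,v)$ if and only if $n\delta^{\max\{N+4,\,2N-1\}}\to\infty$.
\end{enumerate}
In both statements, convergence may be understood either in $L^1$ or in probability.
\end{theorem}

\begin{remark}
For $\eps=\delta$, the degree condition in \eqref{standing} only says $n\delta^N\ge1$. It excludes the degenerate regime $n\delta^N\to0$, in which $\kappa=0$ with high probability on every manifold. Optimizing \eqref{rate} over $\eps=\delta$ gives the rate $n^{-2/(N+8)}$ for $N\le5$ and $n^{-2/(3N-2)}$ for $N\ge5$.
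\end{remark}

\begin{notation}
For the rest of the section we assume \eqref{standing} and put
$$
m:=n\delta^N,\qquad\lambda:=n\eps^N,\qquad s:=\lambda^{-2/(N-1)},\qquad\zeta:=m^{-1/2}+s+\delta^4 .
$$
Then $1\le\lambda\le m$, so $m^{-2/(N-1)}\le s\le1$. Let $k_x$ be the number of points of $\cP\cap B_\delta(x)$, a Poisson variable with mean of order $m$. Let $\hat\nu_x$ be the uniform measure on these points, or the point mass at $x$ if $k_x=0$. Define $k_y$ and $\hat\nu_y$ likewise, and set
$$
\Lambda:=\int f\,d(\nu_y-\nu_x),\qquad S:=\int f\,d(\hat\nu_y-\hat\nu_x).
$$
Conditioning on $k_x$, respectively $k_y$, gives
\begin{equation}\label{samplemean}
\E|S-\Lambda|\le C\delta m^{-1/2}.
\end{equation}
We write $\|\cdot\|$ for the total variation distance.
\end{notation}

\subsection{Graph distance estimates}

\begin{lemma}\label{lem:stretch}
Let $\cQ$ be a Poisson process with intensity at least $\frac n2e^{-V}\vol$. Fix $z,z'\in M$ with $d(z,z')\le3\delta$, and let $d_\cQ(z,z')$ be their distance in the graph built on $\cQ\cup\{z,z'\}$. If $A$ is large enough, then for all $a>0$,
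$$
\PP\big(d_\cQ(z,z')\ge d(z,z')+a\delta\big)\le C\big(s+s^2/a^2\big).
$$
Consequently $\E\min\{d_\cQ(z,z')-d(z,z'),4\delta\}\le C\delta s$.
\end{lemma}

\begin{proof}
We may assume $d(z,z')>\eps$. Put $k=\lceil2d(z,z')/\eps\rceil\le9\delta/\eps$ and $h=d(z,z')/k\in[\eps/3,\eps/2]$. Use Fermi coordinates based at $z$ in which $z'=(kh,0)$.

For $0<j<k$, let $z_j$ be the point of $\cQ$ with the smallest $|u|$ in the cylinder $\{|f-jh|\le h/8,\ |u|\le h/8\}$. The probability that some cylinder is empty is at most $ke^{-c\lambda}$. For $A\ge2/c$ this is at most $9e^{-c\lambda/2}\le Cs$.

Put $\rho_j=|u(z_j)|$, with $\rho_j=0$ if the cylinder is empty. Put also $z_0=z$, $z_k=z'$ and $\rho_0=\rho_k=0$. Since $\PP(\rho_j>t)\le\exp(-cn\eps t^{N-1})$, we have
$$
\|\rho_j^2\|_{L^2}\le C(n\eps)^{-2/(N-1)}=C\eps^2s .
$$
Suppose no cylinder is empty. Between consecutive points, $\Delta f\in[3h/4,5h/4]$ and $|\Delta u|\le h/4$. By Lemma \ref{lem:gap} they are at distance at most $2h\le\eps$, so they are adjacent. By the same lemma the resulting path has length at most
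$$
d(z,z')+\frac C\eps\sum_j\rho_j^2 .
$$
The last term has $L^2$ norm at most $Ck\eps s\le C\delta s$, and Chebyshev's inequality gives the tail bound. The last claim follows from $\int_0^4\min\{1,s+s^2/a^2\}\,da\le Cs$.
\end{proof}

\begin{lemma}\label{lem:balls}
We have $\E\|\eta_x-\hat\nu_x\|\le C(s+1/m)$, and likewise at $y$. If $\eps=\delta$, the term $s$ can be omitted.
\end{lemma}

\begin{proof}
Apart from $x$ itself, the support of $\eta_x$ is contained in $\cP\cap B_\delta(x)$. Let $X$ be the number of points of $\cP\cap B_\delta(x)$ which it misses. If $\eps=\delta$, then $X=0$. In general, we use the Mecke formula and Lemma \ref{lem:stretch} with $a=1-d(x,z)/\delta$, and integrate in polar coordinates:
$$
\E X\le Cm\int_0^1\min\{1,s+s^2/a^2\}\,da\le Cms .
$$
Finally, $\|\eta_x-\hat\nu_x\|\le C(1+X)/k_x$ when $k_x\ge1$, and $\PP(k_x\le cm)\le C/m$.
\end{proof}

\subsection{Transverse matching}

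Let $\sigma$ be a probability measure on a ball of radius $C$ in $\R^{N-1}$, and let $\sigma_k$ be the empirical measure of $k$ independent samples from it. Put $\theta=\min\{1/2,2/(N-1)\}$. By \cite[Theorem 1]{FG},
\begin{equation}\label{FG}
\E W_2^2(\sigma_k,\sigma)\le\begin{cases}Ck^{-\theta}&\text{if }N\ne5,\\ Ck^{-1/2}\log(1+k)&\text{if }N=5.\end{cases}
\end{equation}
For $N=5$ the logarithm can be omitted when $\sigma$ is log-concave. Indeed, $\sigma$ is then the image of the standard Gaussian measure on $\R^4$ under a $C$-Lipschitz map \cite[Theorem 1]{MS}, and the Gaussian measure on $\R^4$ satisfies $\E W_2^2\le Ck^{-1/2}$ by \cite{LZ}.

\begin{lemma}\label{lem:matching}
We have $\E\,\cC(\hat\nu_x,\nu_x)\le C(m^{-\theta}+\delta^4)\le C\zeta$, and likewise at $y$. The same holds if the intensity is halved.
\end{lemma}

\begin{proof}
It suffices to prove the bound $C(k^{-\theta}+\delta^4)$ for the empirical measure $\hat\nu$ of $k\ge1$ independent samples from $\nu_x$, and then to average over $k=k_x$.

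Write $\nu_x=\sum_jp_j\sigma^j$ as a mixture of a bounded number of probability measures, each carried by a slab in which $f$ varies by at most $\delta/4$. Generate each sample by first drawing its label $j$. Let $k_j$ be the number of samples with label $j$, and $\hat\sigma^j$ their empirical measure. We couple $\hat\sigma^j$ with $\sigma^j$ on a mass $\min\{k_j/k,p_j\}$, and couple the rest arbitrarily.

Within a slab the indicator in $\chi$ vanishes, and every coupling of the $u$-marginals lifts to a coupling of the measures. Therefore
\begin{equation}\label{mixture}
\E\,\cC(\hat\nu,\nu_x)\le C\sum_j\E\Big|\frac{k_j}k-p_j\Big|+\sum_j\E\Big[\frac{k_j}k\,\omega_j(k_j)\Big],
\end{equation}
where $\omega_j(l)$ is the expected $W_2^2$ error for $l$ samples from $(u/\delta)_*\sigma^j$. The first sum is at most $Ck^{-1/2}$. For $N\ne5$ we simply cut $\nu_x$ into slabs, and \eqref{FG} bounds the second sum by $Ck^{-\theta}$.

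Let $N=5$. On $B_{2\delta}(p)$ the metric is Euclidean in Fermi coordinates, and $e^{-V}$ is constant, both up to factors $1+O(\delta)$. So we can write $\nu_x=(1-C\delta)\nu'+C\delta\nu''$, where $\nu''$ is a probability measure and $\nu'$ is uniform on a coordinate ball of radius $\delta(1-O(\delta))$. Cut both $\nu'$ and $\nu''$ into slabs.

The pieces of $\nu'$ are uniform on convex sets. Their marginals are log-concave by Pr\'ekopa's theorem, so they contribute $Ck^{-1/2}$ to \eqref{mixture}. Each piece of $\nu''$ has $p_j\le C\delta$ and contributes at most
$$
Ck^{-1}\log(1+k)\,\E\sqrt{k_j}\le C\sqrt\delta\,k^{-1/2}\log(1+k).
$$
If $\sqrt\delta\log(1+k)\le1$, this is at most $Ck^{-1/2}$. Otherwise it is at most $C(\log(1+k))^{-8}\le C\delta^4$.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of \eqref{rate}]
Let $\overline W$ be the Wasserstein distance for the metric $\min\{d_G,4\delta\}$, and put $W=\overline W(\eta_x,\eta_y)$. On the event $d_G(x,y)\le2\delta$ we have $W=W_1^G(\eta_x,\eta_y)$, and hence
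$$
|\kappa-(1-W/\delta)|\le4\big(d_G(x,y)-\delta\big)/\delta .
$$
Off this event the left side is at most $5$. By Lemma \ref{lem:stretch},
\begin{equation}\label{kappaW}
\E|\kappa-(1-W/\delta)|\le Cs .
\end{equation}

For a lower bound on $W$, note that $d\le\min\{d_G,4\delta\}$ on $B_\delta(x)\cup B_\delta(y)$. Using Lemma \ref{lem:balls}, we get
\begin{equation}\label{lower}
W\ge W_1(\eta_x,\eta_y)\ge S':=\int f\,d(\eta_y-\eta_x),\qquad\E|S'-S|\le C\delta(s+1/m).
\end{equation}

For the upper bound we make the coupling independent of the paths that realize it. Split $\cP$ by fair coin tosses into independent Poisson processes $\cP^1$ and $\cP^2$. Let $\hat\nu^i_x,\hat\nu^i_y$ be the corresponding empirical measures. Given $k_x$, the share of $\cP^1$ is binomial, so
$$
\E\big\|\hat\nu_x-\tfrac12(\hat\nu_x^1+\hat\nu_x^2)\big\|\le Cm^{-1/2},
$$
and likewise at $y$. By Lemma \ref{lem:balls} and the joint convexity of $\overline W$,
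$$
\E W\le\frac12\sum_{i=1,2}\E\,\overline W(\hat\nu_x^i,\hat\nu_y^i)+C\delta\zeta .
$$
Condition on $\cP^1$ and choose a coupling of $\hat\nu^1_x$ and $\hat\nu^1_y$ which is optimal for $d$. Apply Lemma \ref{lem:stretch} with $\cQ=\cP^2$ to each coupled pair. This gives
$$
\E\,\overline W(\hat\nu_x^1,\hat\nu_y^1)\le\E W_1(\hat\nu_x^1,\hat\nu_y^1)+C\delta s\le\Lambda+C\delta\zeta .
$$
The last step uses Proposition \ref{prop:stability}, Lemma \ref{lem:matching}, and \eqref{samplemean} at half the intensity. By symmetry between $\cP^1$ and $\cP^2$, we obtain $\E W\le\Lambda+C\delta\zeta$.

Together with \eqref{lower} and \eqref{samplemean}, this yields
$$
\E|W-\Lambda|\le\E(W-S')+\E|S'-\Lambda|\le C\delta\zeta .
$$
By Lemma \ref{lem:mean},
\begin{equation}\label{Lambda}
2(N+2)\delta^{-2}(1-\Lambda/\delta)=\cR_\delta+O(\delta^2).
\end{equation}
Combining these facts with \eqref{kappaW} gives $\E|\hR-\cR_\delta|\le C\zeta/\delta^2$, which is \eqref{rate}.
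\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i) and (ii)]
Sufficiency follows from \eqref{rate}. Suppose the condition in (i) or (ii) fails. Then one of the three cases below occurs along a subsequence. In each case we show that $\hR\le\cR_0-c$ with probability bounded away from zero. Note that if $\eps=\delta$, then $d_G(x,y)=\delta$, and the term $s$ is absent from \eqref{kappaW} and \eqref{lower}.

\medskip\noindent\emph{Case 1: $m\to\infty$, $m\delta^4$ is bounded, and either $s=o(\delta^2)$ or $\eps=\delta$.}
Here $m^{-1/2}\ge c\delta^2$, so \eqref{kappaW} and \eqref{lower} give
$$
\kappa\le1-S/\delta+o_\PP(m^{-1/2}).
$$
Let $I_x$ be the sum of $f(z)-\int f\,d\nu_x$ over $z\in\cP\cap B_\delta(x)$, and define $I_y$ likewise. Both are $O_\PP(\delta\sqrt m)$, while $k_x/m$ and $k_y/m$ tend to $|\B|$ in probability. Hence
$$
S-\Lambda=\frac{I_y-I_x}{|\B|m}+o_\PP(\delta m^{-1/2}).
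$$
The variable $I_y-I_x$ is a centred Poisson integral of a function bounded by $C\delta$. This function is at least $c\delta$ on a fixed proportion of $B_\delta(y)\setminus B_\delta(x)$. So the variance is of exact order $m\delta^2$, and the integral is asymptotically normal.

Consequently $\kappa\le1-\Lambda/\delta-m^{-1/2}$ with probability bounded away from zero. We conclude by \eqref{Lambda} and $m^{-1/2}\ge c\delta^2$.

\medskip\noindent\emph{Case 2: $\eps=\delta$, $N\ge6$, $m\to\infty$, and $m\delta^{N-1}$ is bounded.}
Here $s=m^{-2/(N-1)}\ge c\delta^2$ and $m^{-1/2}=o(s)$. Call a point $z\in\cP\cap B_\delta(x)\setminus B_\delta(y)$ \emph{lonely} if
$$
|u(z')-u(z)|>\delta\sqrt s\qquad\text{for every vertex }z'\in B_\delta(y).
$$
The points $z'\in B_\delta(y)$ violating this inequality form a set of volume at most $C\delta^Ns^{(N-1)/2}=C/n$. The root $y$ violates it only if $|u(z)|\le\delta\sqrt s=o(\delta)$. By the Mecke formula, the expected number of lonely points is therefore at least $cm$.

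There are at most $k_x$ lonely points, and $k_x/m$ converges in $L^1$ to $|\B|$. So with probability at least $c$ the lonely points carry $\eta_x$-mass at least $c$. By Lemma \ref{lem:gap}, $D(z,z')\ge\delta s/24$ whenever $z$ is lonely and $z'$ lies in the support of $\eta_y$. On this event, \eqref{gap} gives
$$
W\ge W_1(\eta_x,\eta_y)\ge S'+c\delta s .
$$
By \eqref{samplemean} and \eqref{lower}, $S'=\Lambda+o_\PP(\delta s)$. Thus $\kappa\le1-\Lambda/\delta-cs$ with probability bounded away from zero, and we conclude by \eqref{Lambda}.

\medskip\noindent\emph{Case 3: $\eps=\delta$ and $m$ is bounded.}
Since $m\ge1$, with probability at least $c$ the set $B_\delta(x)\cup B_\delta(y)$ contains exactly one point $z$ of $\cP$, and $z\in B_{\delta/4}(\gamma(-\delta/2))$. Then $\eta_y$ is the point mass at $y$, the measure $\eta_x$ is uniform on $\{x,z\}$, and $d(z,y)\ge5\delta/4$. Hence $\kappa\le-1/8$.
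\end{proof}

\section{Application to graphs of constant average degree}\label{sec:sparse}

In this section $V=0$. The edges of $G$ either carry the weights $d(z,z')$ as before, or all carry the weight $\eps$, so that $d_G/\eps$ is the hop count. The definitions of $\eta_x$, $\eta_y$, $\kappa$ and $\hR$ are unchanged. In both cases $d_G\ge d$ and $|\kappa|\le2$.

Let $\lambda_c$ be the critical intensity for percolation of the Poisson geometric graph on $\R^N$ with connectivity radius $1$. We write $x\leftrightarrow y$ if the roots are connected in $G$.

\begin{theorem}\label{thm:sparse}
Let $\delta=\delta_n\to0$ and $\eps=\eps_n$ satisfy $\delta\ge\eps^b$ for some $b\in(0,1/5)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $n\eps^N=\lambda$ is a constant with $\lambda>\lambda_c$;
\item[(b)] $n\eps^N\ge\log^2(1/\eps)$.
\end{enumerate}
Then $\liminf_n\PP(x\leftrightarrow y)>0$. There is a constant $\mu$ such that, conditionally on $x\leftrightarrow y$, the ratio $d_G(x,y)/\delta$ tends to $\mu$ in probability, and
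$$
\lim_{n\to\infty}\E\Big[\,\big|\hR-\mu^{-2}\Ric(v,v)\big|\ \Big|\ x\leftrightarrow y\Big]=0 .
$$
In case (a), $\mu\in(1,\infty)$ depends only on $N$, $\lambda$ and the choice of weights. In case (b), $\mu=1$ and $\PP(x\leftrightarrow y)\to1$.
\end{theorem}

\begin{remark}
The limit is the Ricci curvature of $M$ after all lengths are multiplied by $\mu$. It can be corrected from the data, since $(d_G(x,y)/\delta)^2\,\hR\to\Ric(v,v)$ in conditional probability. Case (b) also shows that the condition $n\eps^N\delta^{N-1}\to\infty$ is not necessary for convergence when $\eps\ll\delta$.
\end{remark}

\begin{notation}
We divide all lengths by $\eps$. The connectivity radius becomes $1$, the intensity becomes $\lambda=n\eps^N$, and the curvature of $M$ becomes $O(\eps^2)$. Put
$$
L:=\delta/\eps,\qquad\rho:=\eps^{-4/5}\le L,\qquad\ell:=\lceil\log^2(1/\eps)\rceil .
$$
The letter $\tau$ stands for $\eps^{2/5}\ell^C$, where $C$ may change from line to line. Thus $\tau=o(\delta^2)$. An event is \emph{likely} if its probability is at least $1-\tau$ for large $n$.
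\end{notation}

\subsection{A penalized distance}

Let $K\ge2$, and let $\cX$ be a locally finite subset of $M$ or of $\R^N$. A \emph{chain} from $a$ to $a'$ is a finite sequence of points from $a$ to $a'$ whose intermediate points lie in $\cX$. A step $(z,z')$ of the chain is an \emph{edge} if $z,z'\in\cX$ and $d(z,z')\le1$. It then costs its weight, which is $d(z,z')$ or $1$. Any other step is a \emph{jump} and costs $K(1+d(z,z'))$.

Let $T(a,a')$ be the least cost of a chain, with $T(a,a)=0$. An \emph{optimal chain} is one of least cost and, among those, with the fewest steps. We use four properties.
\begin{enumerate}
\item[(T1)] $T$ is a metric with $d\le T\le K(1+d)$, and it is non-increasing in $\cX$. For the triangle inequality at a point outside $\cX$, merge the two jumps at that point.
\item[(T2)] An optimal chain has at most $2T$ intermediate points, and at most two of them lie in any set of diameter $1$. Otherwise two consecutive steps would cost less than $1$ together, or two non-consecutive intermediate points would be within distance $1$. In both cases an edge would be a shortcut.
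\item[(T3)] If $\cX$ is modified so that only $j$ points of an optimal chain are lost, then $T$ increases by at most $4Kj$. Indeed, at most $2j$ edges must be replaced, each at cost at most $2K$.
\item[(T4)] Join the consecutive points of an optimal chain from $a_0$ to $a_{j+1}$ by minimizing geodesics. If $a_1,\dots,a_j$ lie in order on the resulting curve, then $\sum_{i=0}^jT(a_i,a_{i+1})\le T(a_0,a_{j+1})+3Kj$. To see this, replace each step containing $i\ge1$ of these points by $i+1$ jumps.
\end{enumerate}

\begin{lemma}\label{lem:flat}
Let $\cX$ be a Poisson process of intensity $\lambda>0$ on $\R^N$. There is $\mu_K(\lambda)\in[1,K]$, non-decreasing in $K$, such that for $R\ge2$, $|a-a'|\le R$ and $t\ge1$,
$$
\PP\Big(\big|T(a,a')-\mu_K(\lambda)|a-a'|\big|>CK^{3/2}\sqrt R\,\big(t+\sqrt{\log R}\big)\Big)\le4e^{-t^2},
$$
where $C$ depends only on $N$. Moreover, for $\theta\in(0,1)$,
$$
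\mu_K(\lambda)\le\mu_K((1-\theta)\lambda)\le(1+8K\theta)\mu_K(\lambda).
$$
\end{lemma}

\begin{proof}
We use the following consequence of Talagrand's convex distance inequality \cite{Tal}. Let $F$ be a function of finitely many independent coordinates. Suppose that for each $\xi$ there is a set $I(\xi)$ of at most $k$ coordinates such that
$$
F(\xi')\le F(\xi)+\beta\,\#\{i\in I(\xi):\xi_i'\ne\xi_i\}\qquad\text{for all }\xi' .
$$
Then $F$ deviates from its median by more than $2\beta\sqrt k\,t$ with probability at most $4e^{-t^2}$.

Take as coordinates the restrictions of $\cX$ to cubes of diameter $1$. By (T1), $T(a,a')$ depends on finitely many of them. Let $I$ consist of the cubes containing intermediate points of an optimal chain. By (T2) and (T3), the hypothesis holds with $\beta=8K$ and $k=2K(1+R)$. By isotropy, $\E T(a,a')=h(|a-a'|)$ for some function $h$. The mean is within $CK^{3/2}\sqrt R$ of the median, so
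\begin{equation}\label{conc}
\PP\Big(\big|T(a,a')-h(|a-a'|)\big|>CK^{3/2}\sqrt R\,t\Big)\le4e^{-t^2}.
\end{equation}

The function $h$ is subadditive and locally bounded. Hence $\mu_K:=\lim_{R\to\infty}h(R)/R$ exists, lies in $[1,K]$, is non-decreasing in $K$, and satisfies $h(R)\ge\mu_KR$.

For the converse inequality, apply \eqref{conc} to a $1$-net of the sphere of radius $R$. With (T1) this gives
$$
\E\min_{|z|=R}T(0,z)\ge h(R)-CK^{3/2}\sqrt{R\log R}.
$$
The curve of an optimal chain from $0$ to $2Re_1$ leaves $B_R(0)$ before it enters $B_R(2Re_1)$. By (T4),
$$
h(2R)\ge2h(R)-CK^{3/2}\sqrt{R\log R}.
$$
Dividing by $2R$ and iterating gives $h(R)\le\mu_KR+CK^{3/2}\sqrt{R\log R}$ for $R\ge2$. With \eqref{conc} this proves the first claim, which is trivial for $|a-a'|\le2$.

Finally, delete each point of $\cX$ independently with probability $\theta$. By (T1)--(T3), $h(R)$ does not decrease, and it increases by at most $8K\theta\,h(R)$.
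\end{proof}

From now on $K:=\ell^{2N+2}$ and $\mu_K:=\mu_K(\lambda)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:mu}
In case (a), $\mu_K\to\mu:=\sup_{K'}\mu_{K'}(\lambda)$, and $1<\mu<\infty$. In case (b), $\mu_K\to1$.
\end{lemma}

\begin{lemma}\label{lem:curved}
Let $\cX=\cP\cup\{x,y\}$. It is likely that, for all $a,a'\in M$,
$$
|T(a,a')-\mu_Kd(a,a')|\le\tau\big(d(a,a')+\rho\big).
$$
\end{lemma}

\begin{proof}
By (T3), removing the roots changes $T$ by at most $8K$, so we may take $\cX=\cP$. Fix $a,a'$ with $d(a,a')\le2\rho$. In normal coordinates on $B_{10K\rho}(a)$, distances and volumes are Euclidean up to a factor $1+\theta$, where
$$
\theta=C(\eps K\rho)^2=CK^2\eps^{2/5}.
$$

Dilate the chart by $1+\theta$. A chain in the image then costs at least as much in $\R^N$ as it does in $M$. The image of $\cP$ contains the restriction, to the image of the ball, of a homogeneous process of intensity $\lambda(1+\theta)^{-N-1}$.

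Contract the chart by $1+\theta$ instead. A chain then costs at most as much in $\R^N$ as it does in $M$, and the image of $\cP$ is contained in a homogeneous process of intensity $\lambda(1+\theta)^{N+1}$.

By (T1), the optimal chains involved do not leave the chart. So $T(a,a')$ lies between two Euclidean penalized distances. We apply both parts of Lemma \ref{lem:flat}, with $t=\sqrt\ell$. With probability at least $1-8e^{-\ell}$,
$$
|T(a,a')-\mu_Kd(a,a')|\le C\big(K^2\theta\rho+K^{3/2}\sqrt{\rho\ell}\big)\le\tau\rho .
$$
Take a union bound over pairs from a $1$-net of $M$, which has $O(\eps^{-N})$ points, and use (T1). It is then likely that the bound $\tau\rho$ holds for all pairs at distance at most $\rho$.

Now let $a,a'$ be arbitrary. The upper bound follows by cutting a minimizing geodesic into $\lceil d(a,a')/\rho\rceil$ equal pieces. For the lower bound, follow the curve of an optimal chain from $a_0=a$. Let $a_{i+1}$ be its first point after $a_i$ at distance $\rho$ from $a_i$, as long as there is one. The last point $a_j$ so obtained is within $\rho$ of $a'$. By (T4) and $3K\le\tau\rho$,
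$$
T(a,a')\ge(\mu_K-\tau)\big(j\rho+d(a_j,a')\big)-\tau\rho\ge(\mu_K-\tau)\,d(a,a')-\tau\rho .\qedhere
$$
\end{proof}

\subsection{The giant component}

Call a vertex \emph{large} if it is connected in $G$ to a vertex at distance at least $\ell^{3/2}$ from it. This property depends only on the vertices within distance $\ell^2$.

In case (a) we use two facts. The first is a local coupling.
\begin{enumerate}
\item[(E1)] In normal coordinates on a ball of radius $\ell^2$, the graph on $\cP$ can be coupled with the Euclidean graph of intensity $\lambda$ so that they coincide with probability $1-o(\eps)$.
\end{enumerate}
Indeed, distances and volumes are distorted by factors $1+O(\eps^2\ell^4)$. So the total variation between the two intensities is $O(\eps^2\ell^{2N+4})$. The same bound holds for the expected number of pairs at Euclidean distance $1+O(\eps^2\ell^4)$. Distances from the centre are preserved exactly.

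The second fact is due to Penrose and Pisztora \cite{PP}; see also \cite[Chapter 10]{Pen}.
\begin{enumerate}
\item[(E2)] Let $\lambda>\lambda_c$ and fix $c_0\in(0,1)$. With probability at least $1-Ce^{-ct}$, the Euclidean graph restricted to a cube of side $t$ has a component that comes within distance $1$ of every face, and no other component of diameter greater than $c_0t$.
\end{enumerate}

\begin{lemma}\label{lem:giant}
It is likely that the large vertices form a single component of $G$, and that $d_G=T$ on this component. In case (b) it is likely that all vertices are large.
\end{lemma}

\begin{proof}
We first show that the following is likely: the large vertices form one component, and any two of them satisfy
\begin{equation}\label{crude}
d_G(a,a')\le C\ell^{2N}\big(1+d(a,a')\big).
\end{equation}
In case (b), a union bound over a net shows that it is likely that every ball of radius $1/4$ meets $\cP$. Then all vertices are large, and \eqref{crude} follows by choosing vertices along a geodesic.

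Consider case (a). Call a point $a\in M$ \emph{good} if both of the following hold:
\begin{itemize}
\item $B_{N\ell}(a)$ contains a path of diameter at least $\ell$, one of which we select as the \emph{local path} of $a$;
\item any two paths of diameter at least $\ell$ in $B_{5N\ell}(a)$ are connected within $B_{6N^2\ell}(a)$.
\end{itemize}
Apply (E1), and (E2) with cubes of sides $2\sqrt N\ell$ and $10N\ell$. It follows that $a$ is bad with probability at most $\eps$, provided $B_{6N^2\ell}(a)$ contains no root. For points whose balls of this radius are disjoint, these events are independent.

Fix $o\in M$, and consider the sites $\exp_o(\ell i)$ for $i\in\{-\ell,\dots,\ell\}^N$. The probability that $N+2$ sites with disjoint root-free balls are all bad is at most $(C\ell^N\eps)^{N+2}\le\eps^{N+1}$. So it is likely that, for every $o$ in a $1$-net of $M$, at most $J$ sites are bad, where $J$ depends only on $N$. We work on this event.

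Call a lattice hyperplane $\{i_k=\mathrm{const}\}$ \emph{clean} if it has no bad site. In each direction all but $J$ hyperplanes are clean. Since $N\ge2$, the union of the clean hyperplanes is connected in the lattice. The local paths of neighbouring good sites are connected to each other by the second condition. Hence the local paths of all sites on clean hyperplanes lie in one component $\cK_o$ of the restriction of $G$ to $B_{C\ell^2}(o)$.

The component $\cK_o$ has diameter at least $\ell^2$, so every vertex connected to it is large. It has a vertex within distance $C\ell$ of $o$. Any two of its vertices are joined by a path with at most $C\ell^{2N}$ edges. This is because the alternate vertices of a path in $\cK_o$ with the fewest edges are $1$-separated.

We claim that every large vertex $a\in B_{\ell^2/2}(o)$ belongs to $\cK_o$. Follow a path from $a$ until it reaches distance $\ell^{3/2}$, and assign to each of its vertices the nearest site in the chart. Each lattice coordinate changes by at most one per step, and some coordinate takes at least $c\ell^{1/2}>J$ values. So some vertex of the path is assigned to a site on a clean hyperplane. Continue from this vertex along the path, in a suitable direction, up to distance $\ell$. This piece has diameter at least $\ell$ and lies within $5N\ell$ of the site. It is therefore connected to the local path of the site, which proves the claim.

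In particular, $\cK_o$ and $\cK_{o'}$ intersect when $d(o,o')\le3$. Following net points along a geodesic, we see that the large vertices form one component and satisfy \eqref{crude}.

It remains to compare $d_G$ with $T$. Clearly $T\le d_G$. Cut an optimal chain between two large vertices at each large vertex it visits. A piece without jumps is a path in $G$. Consider a piece from $a$ to $a'$ with $j\ge1$ jumps of total length $t$. Its edges form at most $j$ runs, each inside a component without large vertices. So $d(a,a')\le t+j\ell^{3/2}$, and \eqref{crude} gives
$$
d_G(a,a')\le C\ell^{2N}\big(1+t+j\ell^{3/2}\big)\le K(j+t).
$$
The right side is at most the cost of the piece. Summing over the pieces gives $d_G\le T$.
\end{proof}

\subsection{Convergence of the curvature}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $\Omega$ be the intersection of $\{x\leftrightarrow y\}$ with the likely events of Lemmas \ref{lem:curved} and \ref{lem:giant}. On these likely events, $x\leftrightarrow y$ holds exactly when both roots are large. In case (b) this gives $\PP(x\leftrightarrow y)\to1$.

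In case (a), let $\vartheta_n$ be the probability that a vertex added at the origin of the Euclidean graph is large. It is at least the percolation probability, which is positive. The roots are large independently of each other, so (E1) gives $\PP(x\leftrightarrow y)=\vartheta_n^2+o(1)$.

On $\Omega$, all large vertices $a,a'\in B_{4L}(x)$ satisfy
\begin{equation}\label{metric}
|d_G(a,a')-\mu_Kd(a,a')|\le\tau L .
\end{equation}
With Lemma \ref{lem:mu}, this proves the statement about $d_G(x,y)$. Put $r=L/\mu_K$, which is of order $L$. We claim that
\begin{equation}\label{equi}
\E\big[W_1(\eta_x,\nu_x^r);\,\Omega\big]\le\tau L ,
\end{equation}
and likewise at $y$.

In case (a), let $\cL$ be the set of points of $\cP$ that are large in the graph without roots, and put $\lambda'=\lambda\vartheta_n$. By the Mecke formula and (E1), $\cL$ has intensity $\lambda'(1+O(\eps))$. Largeness is determined within distance $\ell^2$. So the second-order Mecke formula bounds the variance of $\#(\cL\cap U)$ by $C\ell^{2N}\vol(U)$, for every Borel set $U$. In case (b), put $\cL=\cP$ and $\lambda'=\lambda$. In both cases
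\begin{equation}\label{counts}
\E\Big|\frac{\#(\cL\cap U)}{\lambda'}-\vol(U)\Big|\le C\eps\,\vol(U)+C\ell^N\vol(U)^{1/2}.
\end{equation}

Partition $B_r(x)$ into $O(L^{N/2})$ cells of diameter at most $\sqrt L$. Recall that $L^{-1/2}\le\eps^{2/5}$ and $N\ge2$. By the Cauchy--Schwarz inequality, the sum of \eqref{counts} over the cells is at most
$$
C\eps L^N+C\ell^NL^{3N/4}\le\tau L^N .
$$
On $\Omega$, by \eqref{metric}, the support of $\eta_x$ and the set $\cL\cap B_r(x)$ differ only in the root $x$ and in points of $\cP$ lying in
$$
\{z:|d(x,z)-r|\le\tau L\}\cup B_{\ell^2}(x)\cup B_{\ell^2}(y).
$$
The expected number of such points is at most $\lambda'\tau L^N$.

Now normalize, dividing by $\vol(B_r(x))\ge cL^N$. The total discrepancy between $\eta_x$ and $\nu_x^r$, summed over the cells and the complement of the ball, has expectation at most $\tau$ on $\Omega$. Move the matched mass within its cell, and move the rest over a distance at most $2L$. The expected cost is at most $\sqrt L+\tau L$, which proves \eqref{equi}.

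By \eqref{metric}, on $\Omega$ we have
$$
W_1^G(\eta_x,\eta_y)=\mu_KW_1(\eta_x,\eta_y)+O(\tau L),\qquad d_G(x,y)=\mu_KL+O(\tau L).
$$
Using \eqref{equi} on $\Omega$ and $|\kappa|\le2$ elsewhere, we obtain
$$
\E\Big[\Big|\kappa-\Big(1-\frac{W_1(\nu_x^r,\nu_y^r)}L\Big)\Big|;\ x\leftrightarrow y\Big]\le\tau=o(\delta^2).
$$
In the original units these balls have radius $\delta/\mu_K$. Theorem \ref{thm:expansion} therefore gives
$$
1-\frac{W_1(\nu_x^r,\nu_y^r)}L=\frac{\delta^2}{2(N+2)\mu_K^2}\,\cR_\delta+O(\delta^4).
$$
Since $\mu_K\to\mu$ and $\cR_\delta\to\Ric(v,v)$, the theorem follows.
\end{proof}

\begin{thebibliography}{HCLTK}

\bibitem[AC]{AC} E. Arias-Castro and P. A. Chau. Minimax estimation of distances on a surface and minimax manifold learning in the isometric-to-convex setting. \emph{Inf. Inference} 12 (2023).

\bibitem[Ale]{Ale} K. S. Alexander. A note on some rates of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993).

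\bibitem[ALP]{ALP} M. Arnaudon, X.-M. Li and B. Petko. Coarse Ricci curvature of weighted Riemannian manifolds. arXiv:2303.04228.

\bibitem[BE]{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985.

\bibitem[BL]{BL} M. Braun and X.-M. Li. Timelike Ollivier--Ricci curvature. arXiv:2609.18664.

\bibitem[DG]{DG} K. Dubin and C. Gorski. Lipschitz continuity of the time constant for continuum percolation. arXiv:2605.31568.

\bibitem[DGM]{DGM} K. Dubin, C. Gorski and M. Michelen. The geometry of the giant component of random geometric graphs. arXiv:2606.01627.

\bibitem[DMPP]{DMPP} J. D\'iaz, D. Mitsche, G. Perarnau and X. P\'erez-Gim\'enez. On the relation between graph distance and Euclidean distance in random geometric graphs. \emph{Adv. Appl. Probab.} 48 (2016).

\bibitem[FG]{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).

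\bibitem[GM]{GM} O. Garet and R. Marchand. Moderate deviations for the chemical distance in Bernoulli percolation. \emph{ALEA} 7 (2010).

\bibitem[GW]{GW} N. Garc\'ia Trillos and M. Weber. Continuum limits of Ollivier's Ricci curvature on data clouds: pointwise consistency and global lower bounds. arXiv:2307.02378.

\bibitem[HB]{HB} A. Hickok and A. J. Blumberg. Discrete scalar curvature as a weighted sum of Ollivier-Ricci curvatures. arXiv:2510.04936.

\bibitem[HCLTK]{HCLTK} P. van der Hoorn, W. J. Cunningham, G. Lippner, C. Trugenberger and D. Krioukov. Ollivier-Ricci curvature convergence in random geometric graphs. arXiv:2008.01209.

\bibitem[HLTK]{HLTK} P. van der Hoorn, G. Lippner, C. Trugenberger and D. Krioukov. Ollivier curvature of random geometric graphs converges to Ricci curvature of their Riemannian manifolds. \emph{Discrete Comput. Geom.} 70 (2023); arXiv:2009.04306.

\bibitem[HN]{HN} C. D. Howard and C. M. Newman. Geodesics and spanning trees for Euclidean first-passage percolation. \emph{Ann. Probab.} 29 (2001).

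\bibitem[HSM]{HSM} S. Hundrieser, T. Staudt and A. Munk. Empirical optimal transport between different measures adapts to lower complexity. arXiv:2202.10434.

\bibitem[KW]{KW} K. Kato and B. Wang. Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713.

\bibitem[LP]{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem[LZ]{LZ} M. Ledoux and J.-X. Zhu. On optimal matching of Gaussian samples III. \emph{Probab. Math. Statist.} 41 (2021); arXiv:1911.07579.

\bibitem[MN]{MN} T. Manole and J. Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem[Mos]{Mos} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120 (1965).

\bibitem[MS]{MS} D. Mikulincer and Y. Shenfeld. On the Lipschitz properties of transportation along heat flows. \emph{Geometric Aspects of Functional Analysis}, Springer, 2023; arXiv:2201.01382.

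\bibitem[Oll]{Oll} Y. Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256 (2009).

\bibitem[Pen]{Pen} M. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem[PP]{PP} M. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. Appl. Probab.} 28 (1996).

\bibitem[Tal]{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995).

\bibitem[YCG]{YCG} C.-L. Yao, G. Chen and T.-D. Guo. Large deviations for the graph distance in supercritical continuum percolation. \emph{J. Appl. Probab.} 48 (2011).

\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Optimality of the remainder in Theorem \ref{thm:expansion}]
Take $M=\R^N$, $V(z)=z_1^4$ and $y=-x=ae_1$ with $a=\delta/2$. Then $\cR_\delta=0$.

By reflection, $\nu_x^r$ and $\nu_y^r$ have the same marginal in $(z_2,\dots,z_N)$. On each line parallel to $e_1$, their conditional laws are the normalized restrictions of one measure to an interval and to its translate to the right. They are therefore stochastically ordered. So there is a coupling which moves all mass in the direction $e_1$, and \eqref{gap} with $f=z_1$ gives
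$$
W_1(\nu_x^r,\nu_y^r)=2\int z_1\,d\nu_y^r=\delta+\frac{\E\big[w_1\big(e^{-(a+w_1)^4}-e^{-(a-w_1)^4}\big)\big]}{\E\big[e^{-(a+w_1)^4}\big]},
$$
where $w$ is uniform on $B_r(0)$. Since $(a+w_1)^4-(a-w_1)^4=8aw_1(a^2+w_1^2)$, we obtain
$$
\delta-W_1(\nu_x^r,\nu_y^r)=(1+o(1))\big(\delta^3\,\E w_1^2+4\delta\,\E w_1^4\big).
$$
This is of exact order $\delta^3r^2+\delta r^4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
In case (a), convergence follows from monotonicity in $K$. We prove the two bounds on the limit.

By \cite{YCG} there is $\mu^*<\infty$ with the following property. Add vertices at $0$ and $Re_1$ to the supercritical Euclidean graph, and condition both to lie in the infinite component. Then their hop distance is at most $2\mu^*R$ with probability tending to one as $R\to\infty$. By the Harris--FKG inequality, the conditioning event has probability bounded away from zero. So for each fixed $K$, (T3) gives $T(0,Re_1)\le2\mu^*R+8K$ with probability bounded away from zero. Lemma \ref{lem:flat} then yields $\mu_K(\lambda)\le2\mu^*$.

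For the lower bound, put $g(a)=|a|$ if $|a|\le1$, and $g(a)=2|a|$ otherwise. A step with displacement $a$ costs at least $g(a)$. For $\beta\ge4$ define
$$
\phi(a)=\exp\big(g(a)-\beta(g(a)-a_1)\big)\le e .
$$
By dominated convergence, $\int\phi\to0$ as $\beta\to\infty$. Fix $\beta$ with $\lambda\int\phi\le1/2$.

Sum the product of $\phi$ over the steps, over all chains from $0$ to $Re_1$ with distinct intermediate points. Bound the factor of the last step by $e$. By the multivariate Mecke formula, the expectation of this sum is at most
$$
e\sum_{j\ge0}\Big(\lambda\int\phi\Big)^j\le2e .
$$
The optimal chain alone contributes at least $\exp\big(\beta R-(\beta-1)T(0,Re_1)\big)$. Jensen's inequality gives $\beta R-(\beta-1)h(R)\le\log(2e)$. Hence $\mu_K(\lambda)\ge\beta/(\beta-1)>1$.

In case (b), fix $t\in(0,1/4)$ and consider the balls of radius $t$ centred at $j(1-2t)e_1$, for $j\ge0$. Choose a point of $\cX$ in each ball, or its centre if the ball is empty. Consecutive points are within distance $1$. Their $T$-distance is at most $1$ if both balls are occupied, and at most $2K$ otherwise. Therefore
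$$
1\le\mu_K\le\frac{1+4Ke^{-|\B|t^N\lambda}}{1-2t}.
$$
Here $\lambda\ge\ell-1$ and $K=\ell^{2N+2}$. Letting $n\to\infty$ and then $t\to0$ gives $\mu_K\to1$.
\end{proof}

\end{document}
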